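\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vmu}{\mathbf{vmu}}
\newcommand{\pmu}{\mathbf{pmu}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bias}{\operatorname{bias}}

\begin{document}
\title{Sharp Vertex-minor Universality of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$k$-vertex-minor universal} if every graph on every set of $k$ of its vertices is a vertex-minor of it. This notion is due to Claudet, Mhalla and Perdrix (2023). We determine asymptotically the largest such $k$ for the random graph $G(n,p)$ whenever $\min(p,1-p)\gg\frac{\log n}{n}$. In particular, it is asymptotically almost surely
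(i) $(1+o(1))\sqrt{2n\log_2 3}$ if $\min(p,1-p)\gg\frac1{\sqrt n}$,
(ii) $(1+o(1))pn$ if $\frac{\log n}{n}\ll p\ll\frac1{\sqrt n}$, and
(iii) $(2+o(1))(1-p)n$ if $\frac{\log n}{n}\ll 1-p\ll\frac1{\sqrt n}$.
It follows that the smallest $k$-vertex-minor universal graph has $(1+o(1))\frac{k^2}{2\log_2 3}$ vertices. It also follows that a conjecture of Ascoli, Frederickson, Frederickson, McFarland and Post (2026) on sparse random graphs holds in a much stronger form. We obtain equally sharp results for pivot-minors.
\end{abstract}

\section{Introduction}

A \emph{vertex-minor} of a graph is obtained by local complementations and vertex deletions, and a \emph{pivot-minor} is obtained by pivots and vertex deletions. These operations are recalled in Section~\ref{sec:prelim}. Following Claudet, Mhalla and Perdrix~\cite{CMP}, we call a graph $G$ with at least $k$ vertices \emph{$k$-vertex-minor universal} if, for every set $U$ of $k$ vertices, every labelled graph on $U$ is a vertex-minor of $G$. We write $\vmu(G)$ for the largest such $k$, and $\pmu(G)$ for the same parameter defined with pivot-minors. The motivation comes from quantum networks~\cite{BSSW}. A graph is $k$-vertex-minor universal exactly when its graph state can be turned into any stabilizer state on any $k$ qubits by local Clifford operations, destructive local Pauli measurements and classical communication~\cite{CCMPST}.

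Let $G(n,p)$ be the random graph on $n$ labelled vertices whose edges appear independently with probability $p=p(n)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. We write $f\ll g$ for $f=o(g)$. We find both parameters of $G(n,p)$ up to a factor $1+o(1)$.

\begin{THM}\label{main}
Let $\theta=\min\bigl(p,2p(1-p)\bigr)$ and suppose that $\theta\gg\frac{\log n}{n}$. Then $G=G(n,p)$ a.a.s.\ satisfies
\begin{enumerate}[(i)]
\item $\vmu(G)=(1+o(1))\min\bigl(\theta n,\sqrt{2n\log_2 3}\bigr)$, and
\item $\pmu(G)=(1+o(1))\min\bigl(\theta n,\sqrt{2n}\bigr)$.
\end{enumerate}
\end{THM}

Our contribution is the lower bounds. The square roots are upper bounds for all graphs on $n$ vertices, by counting. The term $\theta n$ comes from the degree of a vertex if $p\le\frac12$, and from the symmetric difference of two neighborhoods if $p>\frac12$.

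Universality of $G(n,p)$ was studied by Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{AFFMP}. They showed that a.a.s.\ $\vmu(G(n,\frac12))\ge(\alpha_0-o(1))\sqrt n$ with $\alpha_0\approx0.911$, whereas $\sqrt{2\log_23}\approx1.780$. They conjectured that $G(n,p)$ and $G(n,1-p)$ are a.a.s.\ $\Omega(p\sqrt n)$-vertex-minor universal for $\frac1{\sqrt n}\ll p\le\frac12$. Chao and Xu~\cite{CX} proved this for $p=\Omega(\frac{\log n}{\sqrt n})$. By Theorem~\ref{main}, the factor $p$ can be dropped in the whole range of the conjecture, and even the leading constant does not depend on $p$ there.

A basic extremal problem asks how few vertices a $k$-vertex-minor universal graph can have. Claudet, Mhalla and Perdrix~\cite{CMP} showed that $O(k^4\log k)$ vertices suffice and that $\frac{(k-2)^2}{2\log_23}\approx0.315k^2$ are needed. The upper bound was lowered to $(2+o(1))k^2$ by Cautr\`es, Claudet, Mhalla, Perdrix, Savin and Thomass\'e~\cite{CCMPST}, and then to about $1.205k^2$ in \cite{AFFMP}. The latter paper gives about $6.68k^2$ for pivot-minors. We solve both problems asymptotically.

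\begin{COR}
The following hold as $k\to\infty$.
\begin{enumerate}[(i)]
\item The least order of a $k$-vertex-minor universal graph is $(1+o(1))\frac{k^2}{2\log_23}$.
\item The least order of a $k$-pivot-minor universal graph is $(1+o(1))\frac{k^2}{2}$.
\end{enumerate}
\end{COR}
\begin{proof}
Theorem~\ref{main} with $p=\frac12$ provides the graphs, and Lemma~\ref{lem:upper} below shows that they cannot be asymptotically smaller.
\end{proof}

Our starting point is the method by which Lee, Lee and Oum~\cite{LLO} found the rank-width of $G(n,p)$. They bound the probability that a biased random vector lies in a given subspace of $\F^n$, and multiply this bound over several vectors until it beats a union bound over $3^n$ submatrices. In Section~\ref{sec:kernels} we apply this method to principal submatrices with a modified diagonal, in place of cuts. This controls the inverses of these matrices simultaneously.

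We then use the second moment method and Fourier analysis, as was done in \cite{AFFMP}. There is an obstacle to reaching the optimal constant in this way. The probability that a given graph on $U$ is not a vertex-minor of $G(n,\frac12)$ can exceed $2^{-n}$, since a vertex of $U$ may be isolated, while there are nearly $3^n$ graphs on $U$. We therefore do not use the randomness of the edges at $U$ in the second moment. We express the goal as the existence of a $k$-dimensional kernel, and create this kernel with $k$ \emph{other} vertices. Many disjoint sets of $k$ vertices are available, and they give independent attempts.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and vectors and matrices are over $\F$. The \emph{local complementation} at a vertex $v$ complements the subgraph induced on the neighbors of $v$, and the result is denoted by $G*v$. The \emph{pivot} on an edge $uv$ produces $G*u*v*u$. Thus $\pmu(G)\le\vmu(G)$.

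Let $V$ be the vertex set. For $X\subseteq V$, we identify $\F^X$ with the set of vectors in $\F^V$ supported on $X$, and we extend matrices indexed by $X$ by zeros in the same way. The \emph{weight} of a vector $y$ is $|y|=|\supp y|$, and $e_v$ is the unit vector at $v$. We write $A_G$ for the adjacency matrix of $G$, $I_D$ for the diagonal matrix with ones exactly on $D$, and $N[X]$ for the principal submatrix of $N$ on $X$.

We will recognize vertex-minors through kernels. The next lemma is a form of Bouchet's description of vertex-minors by isotropic systems~\cite{Bouchet}.

\begin{LEM}\label{lem:cert}
Let $U\subseteq S\subseteq V(G)$ and $D\subseteq S$, and let $H$ be a graph on $U$. Suppose that the kernel of $(A_G+A_H+I_D)[S]$ projects onto $\F^U$. Then $H$ is a vertex-minor of $G$. If $D=\emptyset$, then $H$ is a pivot-minor of $G$.
\end{LEM}
\begin{proof}
We may assume $S=V(G)$, and we use induction on $|S|$. Let $N=A_G+A_H+I_D$. Taking the Schur complement of an invertible principal submatrix disjoint from $U$ does not change the projection of the kernel to $\F^U$.

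Suppose that $v\in D\setminus U$, and let $g$ be the indicator vector of its neighborhood. The Schur complement of $N[\{v\}]$ is $N[S\setminus\{v\}]+gg^T$. This equals $A_{G'}+A_H+I_{D'}$ for $G'=(G*v)\setminus v$ and some $D'$, so induction applies.

Suppose that $D\subseteq U$ and that $uv$ is an edge with $u,v\notin U$. Let $g,g'$ be the indicator vectors of the neighborhoods of $u,v$ in $S\setminus\{u,v\}$. The Schur complement of $N[\{u,v\}]$ is $N[S\setminus\{u,v\}]+gg'^T+g'g^T$. This equals $A_{G'}+A_H+I_D$, where $G'$ is obtained by pivoting on $uv$ and deleting $u$ and $v$. Again induction applies.

In the remaining case $N[S\setminus U]=0$. The rows of $N$ outside $U$ then annihilate all of $\F^U$, so they are zero. By symmetry the columns outside $U$ are zero, and hence $N[U]=0$. Thus $G[U]=H$. If $D=\emptyset$, then the first case never arises.
\end{proof}

\begin{LEM}\label{lem:upper}
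Every graph $G$ on $n$ vertices satisfies
\begin{enumerate}[(i)]
\item $\vmu(G)\le\sqrt{2n\log_23}+2$,
\item $\vmu(G)\le|y|+|A_Gy|+1$ for every non-zero vector $y$, and
\item $\pmu(G)\le\sqrt{2n}+1$.
\end{enumerate}
\end{LEM}
\begin{proof}
Part (i) is proved in \cite{CMP}. It is also shown in \cite[Sections 3 and 4]{CMP} that if every perfect matching on every $2j$ vertices is a vertex-minor of $G$, where $2j\le n$, then $2j\le|\supp y\cup\supp A_Gy|$ for all $y\ne0$. This gives (ii).

A sequence of pivots replaces $A_G$ by its principal pivot transform with respect to some subset of $V(G)$; see \cite{BH}. So pivots produce at most $2^n$ graphs from $G$, and every pivot-minor is an induced subgraph of one of them. Hence $k=\pmu(G)$ satisfies $\binom k2\le n$, which gives (iii).
\end{proof}

\section{Kernels of random adjacency matrices}\label{sec:kernels}

From now on, $G=G(n,p)$ has vertex set $V$ and adjacency matrix $A$, and $\theta\gg\frac{\log n}n$ is as in Theorem~\ref{main}. We assume that $n$ is large. Asymptotic estimates may depend on the quantities declared to be constants, but they are uniform in all sets and vectors involved.

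Let $\theta_w=\frac12\bigl(1-(1-2p)^w\bigr)$ be the probability that a vertex has an odd number of neighbors among $w$ given other vertices. Then $\theta=\min(\theta_1,\theta_2)$ and $|1-2p|\le1-\theta\le e^{-\theta}$. Hence
\begin{equation}\label{eq:theta}
\theta_w\ge\theta\quad\text{and}\quad\theta_w\ge\tfrac14\min(\theta w,1)\qquad\text{for all }w\ge1.
\end{equation}
Put $\ell=\lceil\sqrt{n/\theta}\rceil$, so that $\frac1\theta\ll\ell\ll n$. Our first estimate plays the role of \cite[Proposition 3.1]{LLO}. On vectors of weight at least $\ell$, the bias of $p$ costs only a factor $2^{o(n)}$.

\begin{PROP}\label{prop:heavy}
Let $t$ be a constant and let $X\subseteq V$. Let $y_1,\dots,y_t\in\F^X$ be such that every non-empty sum of them has weight at least $\ell$. Then for all $z_1,\dots,z_t\in\F^X$,
\[
\PP\bigl(A[X]y_i=z_i\text{ for all }i\bigr)\le2^{-t|X|+o(n)}.
\]
\end{PROP}
\begin{proof}
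Choose $R\subseteq X$ with $|R|\le2^t\ell=o(n)$ such that every non-empty sum has at least $\ell$ ones in $R$. Condition on $G[X\setminus R]$. For $v\in X\setminus R$, the $t$ equations in coordinate $v$ are affine equations in the edges from $v$ to $R$. By Fourier inversion, they hold with probability at most
\[
2^{-t}\bigl(1+2^t|1-2p|^{\ell}\bigr)\le2^{-t}\bigl(1+2^te^{-\theta\ell}\bigr)=2^{-t+o(1)}.
\]
These events are independent for different $v$, and the bound follows.
\end{proof}

Vectors of small weight are controlled by expansion.

\begin{LEM}\label{lem:light}
Let $\alpha,\eta\in(0,1)$ be constants, let $L=o(n)$, and let $F\subseteq V$ with $|F|\ge\alpha n$. Then a.a.s., for every $y$ with $1\le|y|\le L$, the vector $Ay$ has at least $(1-\eta)\theta_{|y|}|F|$ ones in $F$.
\end{LEM}
\begin{proof}
Let $w=|y|$. The number of ones of $Ay$ in $F\setminus\supp y$ is binomial with mean $(1-o(1))\theta_w|F|$. By Chernoff's inequality and \eqref{eq:theta}, the conclusion fails for $y$ with probability at most $\exp(-c'\min(\theta w,1)n)$ for a constant $c'>0$. The sum over all $y$ is at most
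\[
\sum_{w\ge1}\bigl(ne^{-c'\theta n}\bigr)^w+2^{o(n)}e^{-c'n}=o(1).\qedhere
\]
\end{proof}

A \emph{choice} is a pair $a=(S,D)$ with $D\subseteq S\subseteq V$. It puts each vertex in one of the three classes $V\setminus S$, $S\setminus D$ and $D$. The \emph{distance} between two choices is the number of vertices that they put in different classes. For a non-empty set $F\subseteq V$, let
\[
\bias_F(y)=\frac1{|F|}\sum_{v\in F}(-1)^{y_v}.
\]

The following definitions depend on $F$, on an integer $k=o(n)$, and on a constant $\delta>0$. A \emph{solution} for $a=(S,D)$ is a vector $y\in\F^S$ such that $(A+I_D)y$ has at most $2k$ ones in $S$. A \emph{conflict} of two choices $a,a'$ is a pair $(y,y')$, where $y$ is a solution for $a$, $y'$ is a solution for $a'$, and $|\bias_F(y+y')|>\delta$. The \emph{support} of $(y,y')$ is $\supp y\cup\supp y'$. A sequence of $t$ conflicts is \emph{spread} if every non-empty sum of its terms has support of size greater than $2t\ell$.

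\begin{PROP}\label{prop:spread}
For all constants $\alpha,\gamma,\delta>0$ there is $c>0$ such that the following holds for every constant $t\ge1$. Let $|F|\ge\alpha n$, and let $a=(S,D)$ and $a'=(S',D')$ be choices at distance at least $\gamma n$ with $F\subseteq S\cap S'$. Then $a,a'$ have a spread sequence of $t$ conflicts with probability at most $2^{-ctn+o(n)}$.
\end{PROP}
\begin{proof}
Let $(y_i,y_i')_{i=1}^t$ be a spread sequence, and let $Y$ be the span of its $2t$ vectors. Start with $E=\emptyset$. As long as some vector of $Y$ has at least one but fewer than $\ell$ ones outside $E$, add its support to $E$. Each step lowers the dimension of the restriction of $Y$ to $V\setminus E$, so we end with $|E|\le2t\ell$. There are $2^{o(n)}$ sets of this size. It is therefore enough to fix $E$, to condition on all pairs of vertices meeting $E$, and to bound the probability that some spread sequence leads to $E$.

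Let $X=V\setminus E$. The \emph{trace} of a vector $y$ is $(u,A[X]u)$, where $u$ is the restriction of $y$ to $X$. Let $L_a$ be the space of all $(u,z)\in\F^X\times\F^X$ such that, for $v\in X$,
\[
u_v=0\text{ if }v\notin S,\qquad z_v=0\text{ if }v\in S\setminus D,\qquad z_v=u_v\text{ if }v\in D.
\]
Then $\dim L_a=|X|$ and $\dim(L_a\cap L_{a'})\le n-\gamma n$. If $y$ is a solution for $a$, then the coset of $L_a$ containing its trace is determined by the restriction of $y$ to $E$ and by the at most $2k$ ones of $(A+I_D)y$ in $S$. So these traces lie in a union $C_a$ of $2^{o(n)}$ cosets of $L_a$ that does not depend on $G[X]$. Define $C_{a'}$ likewise.

Call a sequence of elements $(u_i,z_i)\in C_a$ and $(u_i',z_i')\in C_{a'}$, for $1\le i\le t$, a \emph{candidate} if
\begin{enumerate}[(a)]
\item $|\bias_{F\setminus E}(u_i+u_i')|>\delta/2$ for all $i$,
\item the $t$ pairs $(u_i,u_i')$ are linearly independent,
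\item every non-zero vector in the span of all $u_i,u_i'$ has weight at least $\ell$, and
\item some linear map sends $u_i$ to $z_i$ and $u_i'$ to $z_i'$ for all $i$.
\end{enumerate}
The traces of a spread sequence leading to $E$ form a candidate. Indeed, (a) holds as $|E|=o(n)$, (b) holds as the sequence is spread, (c) holds by the construction of $E$, and $A[X]$ is a map as in (d).

Let $\rho_i\in\{0,1,2\}$ be the increase in the dimension of the span when $u_i,u_i'$ are added to $u_1,u_1',\dots,u_{i-1},u_{i-1}'$, and let $\rho=\sum_i\rho_i$. By (b), we have $t\le2\rho$. So $\rho_i>0$ for at least $t/4$ indices $i$.

We count the candidates with given $\rho_1,\dots,\rho_t$ term by term. Put $c_0=\min(\gamma,\delta^2\alpha/8)$. For a uniformly random element $(u,z)$ of a coset of $L_a$, the restriction of $u$ to $F\setminus E$ is uniform. By Hoeffding's inequality, for each fixed $u_i'$ at most $2^{n-c_0n+o(n)}$ elements $(u_i,z_i)\in C_a$ satisfy (a). The same holds with the roles of $a$ and $a'$ exchanged.
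\begin{itemize}
\item If $\rho_i=0$, then by (d) there are $O(1)$ possibilities for the $i$-th term.
\item If $\rho_i=2$, then by (a) there are at most $2^{2n-c_0n+o(n)}$ possibilities.
\item If $\rho_i=1$, then by (d) one of $(u_i,z_i)$, $(u_i',z_i')$ and their sum lies in the span of the earlier elements, and so has $O(1)$ possible values. In the first two cases, (a) leaves at most $2^{n-c_0n+o(n)}$ possibilities. In the third case, given the sum, $(u_i,z_i)$ lies in one of $2^{o(n)}$ intersections of a coset of $L_a$ with a coset of $L_{a'}$. This gives the same bound.
\end{itemize}
Hence there are at most $2^{\rho n-c_0tn/4+o(n)}$ such candidates. By (c) and Proposition~\ref{prop:heavy}, applied to a basis of the span, each of them consists of traces with probability at most $2^{-\rho n+o(n)}$. Summing over the at most $3^t$ sequences $(\rho_i)$ proves the proposition with $c=c_0/4$.
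\end{proof}

\section{Bilinear forms in sparse random vectors}

The aim of this section is to estimate the probability that $k$ random vectors have prescribed products under one or two symmetric bilinear forms. We need a small relative error, although each vector may have only $O(k)$ ones.

Fix a non-empty set $F\subseteq V$ and an even integer $d\ge2$. Let $\xi$ be the sum of $d$ independent unit vectors, each uniform in $\{e_v:v\in F\}$, and let
\[
\varphi(y)=\EE\bigl[(-1)^{\xi\cdot y}\bigr]=\bias_F(y)^d\ge0.
\]

\begin{LEM}\label{lem:phi}
For every $z\in\F^V$, the following hold.
\begin{enumerate}[(i)]
\item $\PP(\xi=z)\le(d/|F|)^{d/2}$.
\item $\sum_x\varphi(Tx+z)\le\sum_x\varphi(Tx)$ for every linear map $T:\F^j\to\F^V$.
\item $\EE[\varphi(M\xi+z)]\le\EE[\varphi(M\xi)]$ for every symmetric matrix $M$.
\end{enumerate}
\end{LEM}
\begin{proof}
Since $\varphi\ge0$, Fourier inversion gives $\PP(\xi=z)\le\PP(\xi=0)$. If $\xi=0$, then its $d$ summands can be matched into equal pairs. There are at most $d^{d/2}$ matchings, and (i) follows. The left side of (ii) is $\EE[(-1)^{\xi\cdot z}\sum_x(-1)^{\xi\cdot Tx}]$, and the inner sum is non-negative. This gives (ii). For an independent copy $\xi'$ of $\xi$, we have
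\[
\EE[\varphi(M\xi+z)]=\EE\bigl[(-1)^{\xi'\cdot z+\xi'\cdot M\xi}\bigr]=\EE\bigl[(-1)^{\xi'\cdot z}\varphi(M\xi')\bigr],
\]
which gives (iii).
\end{proof}

Let $U\subseteq V$ have size $k\ge1$. Let $B$ be the matrix with columns $b_j=w_j+\xi_j$ for $1\le j\le k$, where $w_1,\dots,w_k$ are fixed vectors and $\xi_1,\dots,\xi_k$ are independent copies of $\xi$. The \emph{profile} of a symmetric matrix $M$ consists of the $k\times k$ matrix $(MB)_U$ formed by the rows of $MB$ in $U$, together with the entries of $B^TMB$ above the diagonal. It has $h=k^2+\binom k2$ entries.

\begin{PROP}\label{prop:profile}
Let $s\in\{1,2\}$ and $0<\tau\le\frac1{k+1}$. Let $M_1,\dots,M_s$ be symmetric matrices such that every non-empty sum $M$ of them satisfies
\begin{equation}\label{eq:beta}
\EE[\varphi(M\xi)]\le2^{-11k}\tau^2,
\end{equation}
and let
\[
\Phi=\sum_{x_1,\dots,x_s\in\F^U}\varphi(M_1x_1+\dots+M_sx_s).
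\]
Let $P$ be the probability that $M_1,\dots,M_s$ have given profiles. Then
\begin{enumerate}[(i)]
\item $P\le2^{-sh}(1+\tau)^k\Phi^k$, and
\item if $\Phi\le1+\tau$, then $P\ge2^{-sh}\bigl(1-(k+1)\tau\bigr)^k$.
\end{enumerate}
\end{PROP}
\begin{proof}
We expose the columns one at a time, and write $\PP_j$ and $\EE_j$ for probability and expectation given $b_1,\dots,b_j$. Consider the list of the $s(k+j)$ vectors $M_ig$, where $i\le s$ and $g$ runs through $e_u$ $(u\in U)$ and $b_1,\dots,b_j$. Let $\Phi_j$ be the sum of $\varphi$ over the $2^{s(k+j)}$ subsums of this list, counted with multiplicity. Then $\Phi_0=\Phi$, and $\Phi_j\ge1$ because of the empty sum.

Let $0\le j<k$. The given profiles prescribe the product of $b_{j+1}$ with each vector in this list. Let $\mathcal E_{j+1}$ be the event that these products are correct, so that $P=\PP(\mathcal E_1\cap\dots\cap\mathcal E_k)$. Put $\pi_j=2^{-s(k+j)}$, and note that $\pi_j\ge2^{2-4k}$. Fourier inversion gives
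\begin{equation}\label{eq:step}
\bigl|\PP_j(\mathcal E_{j+1})-\pi_j\bigr|\le\pi_j(\Phi_j-1).
\end{equation}
The difference $\Phi_{j+1}-\Phi_j$ is the sum of $\varphi(y+Mb_{j+1})$ over all subsums $y$ of the list and over the at most three non-empty sums $M$ of the matrices. By Lemma~\ref{lem:phi}(ii), (iii) and \eqref{eq:beta},
\begin{equation}\label{eq:growth}
\Phi_j\le\Phi_{j+1}\le4\Phi_j\qquad\text{and}\qquad\EE_j[\Phi_{j+1}-\Phi_j]\le2^{-7k}\tau^2.
\end{equation}

For (i), let $f=k-j-1$. By \eqref{eq:growth} and the mean value theorem,
\[
\Phi_{j+1}^f-\Phi_j^f\le f(4\Phi_j)^{f-1}(\Phi_{j+1}-\Phi_j)\le2^{3k}\Phi_j^{f+1}(\Phi_{j+1}-\Phi_j).
\]
Together with \eqref{eq:step} and \eqref{eq:growth}, this yields
\[
\EE_j\bigl[\mathbf 1_{\mathcal E_{j+1}}\Phi_{j+1}^{k-j-1}\bigr]\le\bigl(\pi_j+2^{-4k}\tau^2\bigr)\Phi_j^{k-j}\le\pi_j(1+\tau)\Phi_j^{k-j}.
\]
We apply this for $j=k-1,\dots,0$. Since $\prod_j\pi_j=2^{-sh}$, we obtain (i).

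For (ii), let $\mathcal E'_{j+1}$ be the event that $\mathcal E_{j+1}$ holds and $\Phi_{j+1}\le\Phi_j+\tau$. If $\mathcal E'_1,\dots,\mathcal E'_j$ hold, then $\Phi_j\le1+k\tau$. In this case \eqref{eq:step}, \eqref{eq:growth} and Markov's inequality give
\[
\PP_j(\mathcal E'_{j+1})\ge\pi_j(1-k\tau)-2^{-7k}\tau\ge\pi_j\bigl(1-(k+1)\tau\bigr).
\]
Multiplying over $j$ gives (ii).
\end{proof}

\section{Universality of random graphs}

We now prove the lower bounds in Theorem~\ref{main}. Take $q=3$ for vertex-minors and $q=2$ for pivot-minors. Fix a constant $0<\varepsilon<\frac12$ and let
\[
k=\Bigl\lfloor(1-\varepsilon)\min\bigl(\theta n,\sqrt{2n\log_2q}\bigr)\Bigr\rfloor.
\]
Thus $\log n\ll k\le2\sqrt n$. Put
\[
r=\lceil8/\varepsilon\rceil,\qquad\tau=2^{-10rk},\qquad\lambda=\frac k{4r},
\]
and let $d$ be the largest even integer not exceeding $\lambda/2$. Since $d=\Theta(k)$, we can choose a constant $\delta>0$ with
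\begin{equation}\label{eq:delta}
2\delta^d\le2^{-11k}\tau^2.
\end{equation}
Choose a constant $\gamma>0$ so that at most $2^{\varepsilon n/4}$ choices are at distance less than $\gamma n$ from any given choice. Let $c$ be given by Proposition~\ref{prop:spread} for $\alpha=\frac1{2r}$, $\gamma$ and $\delta$, and let $t=\lceil4/c\rceil$.

Before exposing $G$, partition $V$ into $r$ parts whose sizes differ by at most one. For each set $U$ of $k$ vertices, select by averaging a part $F$ with
\begin{equation}\label{eq:F}
|U\cap F|\le\frac kn|F|\le(1-\varepsilon)\theta|F|,
\end{equation}
and select a set $Q$ of $\lfloor n/r\rfloor$ vertices disjoint from $F\cup U$. Let $W=V\setminus Q$. The vertices of $Q$ are reserved for the independent attempts.

Let $\mathcal C$ be the set of choices $(S,D)$ with $F\cup U\subseteq S\subseteq W$ and $D\cap(F\cup U)=\emptyset$, where we also require $D=\emptyset$ if $q=2$. Then
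\begin{equation}\label{eq:C}
|\mathcal C|=q^m,\qquad\text{where }m=|W\setminus(F\cup U)|\ge(1-\varepsilon/2)n.
\end{equation}
An ordered pair of choices in $\mathcal C$ is \emph{far} if their distance is at least $\gamma n$. It is \emph{clean} if it is far and all its conflicts have support of size at most $2\ell$. For $a=(S,D)\in\mathcal C$, let
\[
K_a=\{y\in\F^S:(A+I_D)y\text{ vanishes on }S\setminus U\}.
\]

\begin{LEM}\label{lem:good}
There is $\sigma=o(n)$ such that a.a.s.\ every set $U$ of $k$ vertices has the following properties.
\begin{enumerate}[(G1)]
\item For all $y\in\F^W$ with $1\le|y|\le2t\ell$, the vector $Ay$ has at least $(1-\frac\varepsilon2)\theta_{|y|}|F|$ ones in $F$.
\item No far pair has a spread sequence of $t$ conflicts.
\item At most $2^{-cn/2}|\mathcal C|^2$ far pairs are not clean.
\item For at least half of all $a\in\mathcal C$, the space $K_a$ has dimension at most $\sigma$ and contains no vector of $\F^{F\cup U}$ of weight at least $\ell$.
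\end{enumerate}
\end{LEM}
\begin{proof}
Lemma~\ref{lem:light}, applied to each of the $r$ parts, gives (G1) for all $U$ at once. There are at most $n^k=2^{O(\sqrt n\log n)}$ sets $U$. So it suffices to show that each other property fails for a fixed $U$ with probability $O(2^{-n^{2/3}})$.

By Proposition~\ref{prop:spread}, (G2) fails with probability at most $9^n2^{-4n+o(n)}$. The same proposition for sequences of length one shows that a far pair is not clean with probability at most $2^{-cn+o(n)}$. By Markov's inequality, (G3) fails with probability at most $2^{-cn/2+o(n)}$.

Let $a=(S,D)\in\mathcal C$. By Proposition~\ref{prop:heavy}, a vector of $\F^S$ of weight at least $\ell$ lies in $K_a$ with probability at most $2^k2^{-|S|+o(n)}=2^{-|S|+o(n)}$. There are $2^{o(n)}$ vectors of smaller weight. Hence $\EE|K_a|\le2^{o(n)}$, and for a suitable $\sigma=o(n)$ we have $\PP(\dim K_a>\sigma)\le2^{-n^{2/3}}$. The probability that $K_a$ contains a vector of $\F^{F\cup U}$ of weight at least $\ell$ is at most $2^{-|S\setminus(F\cup U)|+o(n)}$. The average of this bound over $\mathcal C$ is at most $(3/4)^m2^{o(n)}$. So the expected proportion of choices violating the condition in (G4) is $O(2^{-n^{2/3}})$, and Markov's inequality completes the proof.
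\end{proof}

Call $U$ \emph{good} if it satisfies (G1)--(G4). This event depends only on $G[W]$.

Let $H$ be a graph on $U$. Let $\mathcal A$ be the set of choices $a=(S,D)\in\mathcal C$ such that $a$ belongs to some clean pair and $N_a=(A+A_H+I_D)[S]$ is invertible. For $a\in\mathcal A$, let $M_a$ be the inverse of $N_a$, extended by zeros.

\begin{LEM}\label{lem:family}
There is a constant $C$ such that the following hold for every good $U$ and every graph $H$ on $U$.
\begin{enumerate}[(i)]
\item For all $a\in\mathcal C$, every non-zero vector of $K_a$ has weight greater than $2\ell$.
\item Every far pair has at most $n^C$ conflicts.
\item $|\mathcal A|\ge2^{-o(n)}|\mathcal C|$.
\end{enumerate}
\end{LEM}
\begin{proof}
(i) If $y\in K_a$, then $Ay$ vanishes on $F\setminus U$. By \eqref{eq:F}, it has at most $(1-\varepsilon)\theta|F|$ ones in $F$. By (G1) and \eqref{eq:theta}, this is impossible when $1\le|y|\le2\ell$.

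(ii) Take a maximal sequence of conflicts in which every non-empty sum has support of size greater than $2t\ell$. By (G2), it has fewer than $t$ terms. By maximality, every conflict differs from a subsum of this sequence by a pair $(u,u')$ with support of size at most $2t\ell$. The vector $u$ is a sum of at most $t$ solutions, so $Au$ has at most $2kt$ ones in $F$. Since $|F|\ge\frac n{2r}$, (G1) and \eqref{eq:theta} give
\[
\min(\theta|u|,1)\le32rt\,\frac kn.
\]
The right side is less than $1$ and at most $32rt\theta$. Hence $|u|\le32rt$, and likewise $|u'|\le32rt$. So there are at most $2^t(n+1)^{64rt}$ conflicts.

(iii) Let $a=(S,D)$ be as in (G4). The kernel of $N_a$ is contained in $K_a$. By (G4) and (i), the columns of $N_a$ indexed by $F\cup U$ are linearly independent. Extend them to a basis of the column space, indexed by $S_1\subseteq S$. Then $|S\setminus S_1|\le\sigma$, and $N_a[S_1]$ is invertible because $N_a$ is symmetric. Thus $a$ is within distance $\sigma$ of a choice $a_1=(S_1,D\cap S_1)\in\mathcal C$ with $N_{a_1}$ invertible. Each $a_1$ arises from at most $2^{o(n)}$ choices $a$, so there are at least $2^{-o(n)}|\mathcal C|$ of them.

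Every choice in $\mathcal C$ forms a far pair with at least half of $\mathcal C$. By (G3), at most $2^{1-cn/2}|\mathcal C|$ choices belong to no clean pair. Discarding these proves (iii).
\end{proof}

Next we verify the assumptions of Proposition~\ref{prop:profile}. We write $\Phi(a)$ for the value of $\Phi$ for the single matrix $M_a$, and $\Phi(a,a')$ for its value for $M_a,M_{a'}$.

\begin{LEM}\label{lem:hyp}
Let $U$ be good and let $a,a'\in\mathcal A$.
\begin{enumerate}[(i)]
\item The matrix $M_a$ satisfies \eqref{eq:beta}, and $\Phi(a)\le1+\tau$.
\item If $(a,a')$ is far, then $M_a+M_{a'}$ satisfies \eqref{eq:beta}, and $\Phi(a,a')\le n^C+1$.
\item If $(a,a')$ is clean, then $\Phi(a,a')\le1+\tau$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $a=(S,D)$. The map $x\mapsto M_ax$ is injective on $\F^{F\cup U}$. For such $x$ and $y=M_ax$, the vector $(A+I_D)y$ agrees on $S$ with $x+A_Hy$, and $A_Hy\in\F^U$. So $M_ax$ is a solution for $a$ if $|x|\le k$, and $M_ax\in K_a$ if $x\in\F^U$.

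(ii) Since $|\xi|\le d\le k$, we have $\varphi(M_a\xi+M_{a'}\xi)\le\delta^d$ unless $(M_a\xi,M_{a'}\xi)$ is a conflict. The latter happens for at most $n^C$ values of $\xi$. By Lemma~\ref{lem:phi}(i),
\[
\EE[\varphi(M_a\xi+M_{a'}\xi)]\le\delta^d+n^C(d/|F|)^{d/2}\le2\delta^d,
\]
because $d/|F|\le n^{-1/3}$ and $d\to\infty$. So \eqref{eq:beta} follows from \eqref{eq:delta}. Similarly, all but at most $n^C$ of the $4^k$ terms of $\Phi(a,a')$ are at most $\delta^d$. Every term is at most $1$, and $4^k\delta^d\le\tau$.

(iii) Let $x,x'\in\F^U$, not both zero. By Lemma~\ref{lem:family}(i), the support of $(M_ax,M_{a'}x')$ has size greater than $2\ell$, so this pair is not a conflict. Hence $\Phi(a,a')\le1+4^k\delta^d\le1+\tau$.

(i) Take a clean pair $(a,a'')$ with $a''\in\mathcal C$. The zero vector is a solution for $a''$. The arguments for (ii) and (iii) now apply to the pairs $(M_a\xi,0)$ and $(M_ax,0)$.
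\end{proof}

The next proposition shows that a single attempt is very likely to succeed.

\begin{PROP}\label{prop:attempt}
Fix $G[W]$ so that $U$ is good, and let $H$ be a graph on $U$. Let $Z$ be a symmetric $k\times k$ matrix, and let $B$ be as in Proposition~\ref{prop:profile}, with arbitrary $w_1,\dots,w_k$. With probability at least $1-2^{-9rk}$, there is $a\in\mathcal A$ such that $(M_aB)_U$ is invertible and $B^TM_aB+Z$ is diagonal.
\end{PROP}
\begin{proof}
Let $X_a$ be the indicator of the event that $a$ has these two properties, and let $X=\sum_{a\in\mathcal A}X_a$. The event says that the profile of $M_a$ belongs to a fixed set of $|\mathrm{GL}_k(\F)|$ profiles. Put $\mu=2^{-h}|\mathrm{GL}_k(\F)|$, so that $\mu\ge\frac142^{-\binom k2}$. We have $k^2/2\le(1-\varepsilon)n\log_2q$. Thus \eqref{eq:C} and Lemma~\ref{lem:family}(iii) give
\begin{equation}\label{eq:mean}
\mu|\mathcal A|\ge2^{\varepsilon n/2-o(n)}.
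\end{equation}

By Proposition~\ref{prop:profile} and Lemma~\ref{lem:hyp}, we have $\EE[X_a]=(1+O(k^2\tau))\mu$ and
\[
\EE[X_aX_{a'}]\le
\begin{cases}
(1+\tau)^{2k}\mu^2&\text{if $(a,a')$ is clean,}\\
(2n^C+2)^k\mu^2&\text{if $(a,a')$ is far,}\\
2\mu&\text{always.}
\end{cases}
\]
At most $2^{-cn/2}|\mathcal C|^2$ pairs are far but not clean, and at most $2^{\varepsilon n/4}|\mathcal A|$ pairs in $\mathcal A$ are not far. Therefore
\[
\frac{\EE[X^2]}{\mu^2|\mathcal A|^2}\le(1+\tau)^{2k}+2^{-cn/2}(2n^C+2)^k\frac{|\mathcal C|^2}{|\mathcal A|^2}+\frac{2^{1+\varepsilon n/4}}{\mu|\mathcal A|}.
\]
The second term is $2^{-\Omega(n)}$ by Lemma~\ref{lem:family}(iii), as $k\log n=o(n)$. The third is $2^{-\Omega(n)}$ by \eqref{eq:mean}. Since $\tau=2^{-10rk}$ and $1\ll k\ll n$, Chebyshev's inequality gives
\[
\PP(X=0)\le\frac{\EE[X^2]}{\EE[X]^2}-1\le O(k^2\tau)+2^{-\Omega(n)}\le2^{-9rk}.\qedhere
\]
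\end{proof}

\begin{THM}\label{thm:lower}
The graph $G(n,p)$ is a.a.s.\ $k$-vertex-minor universal if $q=3$, and a.a.s.\ $k$-pivot-minor universal if $q=2$.
\end{THM}
\begin{proof}
Fix a set $U$ of $k$ vertices and a graph $H$ on $U$. Condition on a value of $G[W]$ for which $U$ is good. We claim that $H$ fails to be a vertex-minor (for $q=2$, a pivot-minor) with conditional probability at most $2^{1-3n}$. There are at most $n^k2^{k^2/2}\le n^k3^n$ pairs $(U,H)$. So the theorem follows from this claim, a union bound and Lemma~\ref{lem:good}.

For $v\in Q$, let $b_v\in\F^W$ be the indicator vector of the neighbors of $v$ in $W$. We generate its restriction to $F$ in two steps. First take a Poisson variable $\nu_v$ of mean $\lambda$, and add up $\nu_v$ independent uniform unit vectors of $\F^F$. The entries of this sum are independent, and each entry $\zeta$ has $\EE[(-1)^\zeta]=e^{-2\lambda/|F|}$. Since $2\lambda/|F|\le k/n\le\theta$ and $|1-2p|\le e^{-\theta}$, there is $p'\in[0,1]$ with
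\[
1-2p=e^{-2\lambda/|F|}(1-2p').
\]
Now add an independent vector whose entries are $1$ independently with probability $p'$. The result has the required distribution.

Call $v$ \emph{usable} if $\nu_v\ge d$. Each $v\in Q$ is unusable with probability at most $e^{-\lambda/8}$, independently. As $\lambda\to\infty$, the probability that more than half of $Q$ is unusable is at most $2^{|Q|}e^{-\lambda|Q|/16}\le2^{-3n}$. Otherwise $Q$ contains at least $\frac n{3rk}$ disjoint sets of $k$ usable vertices. Condition on all remaining randomness except the first $d$ unit vectors of each usable vertex. Then $G[Q]$ is fixed, and for usable $v$ we have $b_v=w_v+\xi_v$, where $w_v$ is fixed and the $\xi_v$ are independent copies of $\xi$.

For each of our disjoint sets $U'$, apply Proposition~\ref{prop:attempt} to $Z=A[U']$ and the matrix $B$ with columns $b_v$ for $v\in U'$. These attempts are independent, so they all fail with probability at most
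\[
\bigl(2^{-9rk}\bigr)^{n/(3rk)}=2^{-3n}.
\]

Suppose that the attempt for $U'$ succeeds with $a=(S,D)$. Then $B^TM_aB+A[U']=I_{D'}$ for some $D'\subseteq U'$. Let $B_S$ consist of the rows of $B$ in $S$. For every $x\in\F^{U'}$, the vector equal to $M_aBx$ on $S$ and to $x$ on $U'$ lies in the kernel of
\[
(A+A_H+I_{D\cup D'})[S\cup U']=\begin{pmatrix}N_a&B_S\\B_S^T&A[U']+I_{D'}\end{pmatrix}.
\]
Since $(M_aB)_U$ is invertible, this kernel projects onto $\F^U$. By Lemma~\ref{lem:cert}, $H$ is a vertex-minor of $G$. If $q=2$, then $D=\emptyset$ and $N_a$ is alternating. Then $M_a$ and $B^TM_aB$ are alternating as well, so $D'=\emptyset$ and $H$ is a pivot-minor of $G$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bounds follow from Theorem~\ref{thm:lower}, since $\varepsilon$ is arbitrary. For the upper bounds, fix a vector $y$ of weight $w\in\{1,2\}$ with $\theta_w=\theta$. By Chernoff's inequality, a.a.s.\ $|Ay|=(1+o(1))\theta n$. Now apply Lemma~\ref{lem:upper} and the inequality $\pmu(G)\le\vmu(G)$.
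\end{proof}

\end{document}
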